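\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
\newcommand{\rU}{\mathrm U}
\newcommand{\rS}{\mathrm S}
\newcommand{\rY}{\mathrm Y}
\newcommand{\Yh}{\mathrm Y_\hbar}
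\newcommand{\hY}{\widehat{\mathrm Y}}
\newcommand{\B}{\mathbf B}
\newcommand{\hB}{\widehat{\mathbf B}}
\newcommand{\cC}{\mathcal C}
\newcommand{\sC}{\mathsf C}
\newcommand{\J}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\hh}{[\![\hbar]\!]}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\Ltw}{\g[u]^{\check\omega}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\title{Reductive and formal coideal subalgebras of Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K.~Lu classified the coideal subalgebras of the Yangian of a simple Lie
algebra $\g$ that are graded and have a given twisted current algebra as
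classical limit. We remove each of these two hypotheses in turn. First,
we determine all right coideal subalgebras whose intersection with $\g$
is reductive in $\g$. Apart from enveloping algebras and the Yangian
itself, they are the twisted Yangians and, for Hermitian pairs, their
positive and negative halves. Second, we classify all $\hbar$-adic
coideal quantizations of twisted current algebras. For a nontrivial
involution, they are conjugates of twisted Yangians with formal
parameters. For the identity involution, additional quantizations exist
in every type. They are parametrized by a spectral parameter and a formal
point of the cone $\{x\in\g:(\ad x)^3\in\C\ad x\}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\g$ be a complex simple Lie algebra. The best known coideal
subalgebras of its Yangian \cite{Dri85} are the twisted Yangians. For
classical $\g$ they were built from the reflection equation
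\cite{Ols92,MR02,GR16}. Generators for an arbitrary symmetric pair were
found in \cite{DMS01,Mac02}. Belliard and Regelskis \cite{BR17} treated
these algebras as homogeneous quantizations with a prescribed first-order
coaction. Lu \cite{Lu26} then dropped the condition on the coaction and
found all homogeneous coideal quantizations of a twisted current algebra
inside the Yangian. To our knowledge this is the strongest classification
available, and it is our starting point.

\subsection{Motivation}

Two hypotheses remain in \cite[Thms.~A and~B]{Lu26}.

The first is that an involution is given and the classical limit is
prescribed in every degree. There is evidence that the involution should
be a conclusion. MacKay \cite[\S3]{Mac03} observes that the usual
verification of the coideal property fails for non-symmetric subalgebras.
Gombor \cite{Gom19} proves that a rational $K$-matrix which is invertible
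at infinity has a symmetric subalgebra as its residual symmetry. Neither
statement applies to an arbitrary coideal subalgebra. One would also like
a maximality theorem, such as Letzter's for quantum symmetric pairs
\cite{Let02}.

The second hypothesis is the grading, which bounds the possible
corrections to the generators. In the $\hbar$-adic Yangian there is no
such bound, and a quantization need not contain the fixed-point
subalgebra or any conjugate of it. We show that this happens precisely
for the identity involution.

\subsection{Main results}

We write $\Yh$ for the graded Yangian over $\C[\hbar]$, $\rY$ for its
specialization at $\hbar=1$, and $\hY$ for its completion over $R=\C\hh$.
For an involution $\omega$ with eigenspaces $\fk$ and $\fp$, put
$\Ltw=\fk[u^2]\oplus u\fp[u^2]$. Let $\fz$ be the center of $\fk$ and
$C_\fk$ its Casimir element. For $\omega\ne\id$, $a\in\C$ and $K\in\fz$,
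the twisted Yangian $\B_{a,K}$ is generated by $\fk$ and
\[
 b_{a,K}(y)=\J(y)-\tfrac14\hbar[y,C_\fk]+\hbar\bigl(ay+[K,y]\bigr),
 \qquad y\in\fp .
\]
Its analogue $\B^\ev_a$ for $\omega=\id$ is recalled in
\S\ref{ssec:known}. If $\fz\ne0$, the pair is \emph{Hermitian} and $\fp$
is a sum of two simple $\fk$-modules $\fp^\pm$. We then let
$\mathbf H^\pm_a$ be the algebra generated by $\fk$ and
$b_{a,0}(\fp^\pm)$. The same symbols denote the images of these algebras
in $\rY$. A subalgebra of $\g$ is \emph{reductive in $\g$} if it acts
semisimply on $\g$.

\begin{maintheorem}[No prescribed classical limit]\label{thm:A}
The right coideal subalgebras $B\subset\rY$ for which $B\cap\g$ is
reductive in $\g$ are, without repetition:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rY$, and $\rU(\fk)$ for each subalgebra $\fk$ reductive in $\g$;
\item $\B^\ev_a$ for $a\in\C$;
\item $\B_{a,K}$ for each involution $\omega\ne\id$, $a\in\C$ and
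$K\in\fz$;
\item $\mathbf H^+_a$ and $\mathbf H^-_a$ for each Hermitian pair and
$a\in\C$.
\end{enumerate}
\end{maintheorem}

For example, if $B\cap\g$ is a proper semisimple subalgebra that is not
symmetric, then $B=\rU(B\cap\g)$. Maximality of twisted Yangians also
follows; see Corollary~\ref{cor:max}.

We turn to the second hypothesis. A \emph{formal coideal subalgebra} is a
closed unital $R$-subalgebra $B\subset\hY$ with
$\Delta(B)\subset B\hot\hY$ which is \emph{saturated}, that is,
$B\cap\hbar\hY=\hbar B$. It is a \emph{formal quantization} of $\Ltw$ if
its image $\overline B$ in $\hY/\hbar\hY=\rU(\g[u])$ is $\rU(\Ltw)$. For
$a\in R$ and $K\in\fz\hh$, let $\hB_{a,K}$ be the closed subalgebra
generated by $\fk$ and $b_{a,K}(\fp)$. Define $\hB^\ev_a$ likewise.

\begin{maintheorem}[No grading, nontrivial involutions]\label{thm:B}
Let $\omega\ne\id$. The map
\[
 (a,K,p)\longmapsto \exp(p)\,\hB_{a,K}\exp(-p)
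\]
is a bijection from $R\times\fz\hh\times\hbar\fp\hh$ onto the set of
formal quantizations of $\Ltw$. All of them are isomorphic to $\hB_{0,0}$
as $R$-algebras.
\end{maintheorem}

For $\omega=\id$ the answer is different. Let $V=Rw\oplus\underline\g\hh$
be Drinfeld's $\hY$-module on the sum of the trivial and adjoint
representations, normalized as in Lemma~\ref{lem:V}. For
$x\in\hbar\g\hh$ put $w_x=w+\underline x$ and
\[
 \St(w_x)=\{y\in\hY:\Delta(y)(w_x\otimes1)=w_x\otimes y\}.
\]
Let $\sigma_a$ denote the spectral translation, and put
\[
 \mathcal X=\{x\in\hbar\g\hh:(\ad x)^3\in R\ad x\}.
\]

\begin{maintheorem}[No grading, the identity involution]\label{thm:C}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\St(w_x)$ is a formal quantization of $\g[u^2]$ if and only if
$x\in\mathcal X$.
\item The map $(a,x)\mapsto\sigma_a(\St(w_x))$ is a bijection from
$R\times\mathcal X$ onto the set of formal quantizations of $\g[u^2]$.
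All of them are isomorphic to $\hB^\ev_0$ as $R$-algebras.
\item The primitive elements of $\sigma_a(\St(w_x))$ form the centralizer
of $x$ in $\g\hh$. For $x=0$ this quantization is $\hB^\ev_a$. For
$x\ne0$, no Hopf algebra automorphism of $\hY$ maps it to any
$\hB^\ev_{a'}$.
\end{enumerate}
\end{maintheorem}

The set $\mathcal X$ contains $\hbar x$ for every long root vector $x$.
So the additional quantizations exist for all $\g$, including the types
$\mathsf G_2$, $\mathsf F_4$ and $\mathsf E_8$, which have no Hermitian
pairs. For $\mathfrak{sl}_N$ the cubic condition matches the known
reflection matrices $1+uE$ with $E^2$ scalar, where $E$ may be nilpotent
\cite{A+04,Gom19}.

We rely on \cite{Lu26} as follows. In Theorem~\ref{thm:A} we determine
the possible classical limits, and apply Lu's classification when the
limit is a twisted current algebra. Theorems~\ref{thm:B} and~\ref{thm:C}
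use his existence theorem but not his classification. Their proofs use
the passage from coideal subalgebras to quotient module coalgebras, an
idea due to Takeuchi \cite{Tak79}. Our use of group-like elements is dual
to the method of quantum characters of Donin and Mudrov \cite{DM03}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up notation and states the results we
quote. Theorem~\ref{thm:A} is proved in Section~\ref{sec:reductive}. In
Section~\ref{sec:formal} we show that every formal quantization is the
stabilizer of a group-like element, and deduce Theorem~\ref{thm:B}. In
Section~\ref{sec:identity} we find the group-like elements for
$\omega=\id$ and prove Theorem~\ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Yangian}

We keep the conventions of \cite[\S2]{Lu26}. Let $\{x_r\},\{x^r\}$ be
dual bases for the invariant form $(\cdot,\cdot)$ on $\g$. Put
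$\Omega=\sum x_r\otimes x^r$ and $C_\g=\sum x_rx^r$, and let $c_\g$ be
the eigenvalue of $C_\g$ on $\g$. For $h$ in the Cartan subalgebra $\fh$
put $\nu(h)=\frac12\sum_{\alpha>0}\alpha(h)x_\alpha^-x_\alpha^+$, where
$x^\pm_\alpha$ are dual root vectors. The algebra $\Yh$ is generated by
the Lie algebra $\g$ and a copy $\J(\g)$ of its adjoint module, with
$\deg\J(x)=\deg\hbar=1$, subject to
\begin{equation}\label{eq:rel}
\begin{aligned}
 {}[\J(h),\J(h')]&=\hbar^2[\nu(h'),\nu(h)]
   &&(h,h'\in\fh,\ \g\ne\mathfrak{sl}_2),\\
 [[\J(e),\J(f)],\J(h)]&=\hbar^2(f\J(e)-\J(f)e)h
   &&(\g=\mathfrak{sl}_2).
\end{aligned}
\end{equation}
It is free over $\C[\hbar]$, and $\Yh/\hbar\Yh=\rU(\g[u])$ with
$\overline{\J(x)}=xu$. A bar always denotes reduction modulo $\hbar$.
Write $\nabla(y)=\Delta(y)-y\otimes1-1\otimes y$. Then $\nabla(x)=0$ and
$\nabla(\J(x))=\frac12\hbar[x\otimes1,\Omega]$ for $x\in\g$. The Hopf
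automorphism $\sigma_a$ fixes $\g$ and sends $\J(x)$ to
$\J(x)+a\hbar x$. On $\hY$ it is defined for all $a\in R$.

Let $\delta$ be the reduction of
$\hbar^{-1}(\Delta-\Delta^{\mathrm{op}})$. Identify $\g[u]^{\otimes k}$
with $\g^{\otimes k}[u_1,\dots,u_k]$, and write a dot for the adjoint
action on tensors. Then
\begin{equation}\label{eq:delta}
 \delta(\xi)=\xi\cdot\frac{\Omega}{u_1-u_2}\quad(\xi\in\g[u]),\qquad
 \delta(xu^r)=\sum_{i+j=r-1}[x\otimes1,\Omega]\,u_1^iu_2^j .
\end{equation}
The pairing of $[x\otimes1,\Omega]$ with $y\otimes z$ is $(x,[z,y])$.

\subsection{Symmetric pairs and twisted Yangians}\label{ssec:known}

The algebra $\B^\ev_a$ is generated by $\g$ and the elements
$\cG_a(x)=\sigma_a(\cG(x))=\cG(x)+2a\hbar\J(x)+a^2\hbar^2x$, where
\[
 \cG(x)=c_\g^{-1}\sum_r[\J(x_r),\J([x^r,x])]-\tfrac14\hbar[\J(x),C_\g]
\]
lifts $xu^2$. We quote the following from \cite{Lu26}. In (L2)--(L5),
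$\omega\ne\id$.

\begin{enumerate}[label=(L\arabic*)]
\item (Theorems A and B.) The graded saturated right coideal subalgebras
of $\Yh$ with reduction $\rU(\Ltw)$ are exactly the $\B_{a,K}$ if
$\omega\ne\id$, and the $\B^\ev_a$ if $\omega=\id$. Different parameters
give different subalgebras.
\item (Lemmas 2.3 and 4.1.) We have $[\fk,\fp]=\fp$, $[\fp,\fp]=\fk$ and
$\Hom_\fk(\fp,\g)=\C\,\id\oplus\ad\fz$. The action of $\fk$ on $\fp$ is
faithful, and $\fk$ and $u\fp$ generate $\Ltw$. Either $\fz=0$ and $\fp$
is simple, or $\fz=\C Z$ and $\fp=\fp^+\oplus\fp^-$, where $\fp^\pm$ is
simple and $Z$ acts on it by $\pm1$.
\item (Lemma 2.1.) If $T\in\rU(\g)$ and
$\nabla(T)\in\rU(\fk)\otimes\rU(\g)$, then $T\in\rU(\fk)+\fp$.
\item (\S5.1.) The map $b_{a,K}$ is $\fk$-equivariant, and
$\nabla(b_{a,K}(y))=-\hbar\sum_r v_r\otimes[y,v^r]$ for dual bases
$\{v_r\},\{v^r\}$ of $\fk$.
\item (Lemma 5.4.) For $K\in\fz$ there is a $\C[\hbar]$-algebra map
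$\chi^K:\B_{0,0}\to\C[\hbar]$ which equals $(K,\cdot)$ on $\fk$ and
vanishes on $b_{0,0}(\fp)$.
\end{enumerate}

\subsection{Formal coideal subalgebras}

A map of topologically free $R$-modules is bijective if its reduction
is. If its reduction is injective, then it is injective with closed
saturated image. In particular, two nested closed saturated submodules
with the same reduction are equal. We use these facts, and their
analogues for nonnegatively graded free $\C[\hbar]$-modules, without
comment. We write $B^+$ for the kernel of the counit $\varepsilon$ on $B$.

A Lie subalgebra $\fl\subset\g[u]$ is \emph{coisotropic} if $\delta(\fl)$
vanishes in $(\g[u]/\fl)^{\otimes2}$. The next lemma is standard; compare
\cite{CG06} and \cite[\S4.3]{AV24}.

\begin{lemma}\label{lem:limit}
Let $B$ be a formal coideal subalgebra, or a graded saturated right
coideal subalgebra of $\Yh$. Then $\overline B=\rU(\fl)$ for a
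coisotropic subalgebra $\fl$. If $b\in B^+$ lifts $\xi\in\fl$, then
\begin{equation}\label{eq:r}
 \nabla(b)=\hbar r,\qquad r\in B^+\hot\hY,\qquad
 \bar r-\bar r^{21}=\delta(\xi).
\end{equation}
\end{lemma}

\begin{proof}
By cocommutativity, the right coideal subalgebra $\overline B$ is a
subbialgebra of $\rU(\g[u])$. By the Milnor--Moore theorem it equals
$\rU(\fl)$ with $\fl=\overline B\cap\g[u]$. The tensor $\nabla(b)$ has
its first factors in $B$, is killed by $\varepsilon\otimes\id$, and has
zero reduction. Saturation gives \eqref{eq:r}. Hence $\delta(\xi)$
vanishes in the tensor square of $\rU(\g[u])/\rU(\fl)$, and this quotient
contains $\g[u]/\fl$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $m$ be an element of a topologically free $\hY$-module. Then
$\St(m)=\{y:\Delta(y)(m\otimes1)=m\otimes y\}$ is the largest formal
coideal subalgebra $B$ with $B^+m=0$.
\end{lemma}

\begin{proof}
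The set $\St(m)$ is a subalgebra. It is the kernel of
$F(y)=\Delta(y)(m\otimes1)-m\otimes y$, so it is closed and saturated.
For $y\in\St(m)$ we have
$(F\otimes\id)\Delta(y)=(\id\otimes\Delta)F(y)=0$. Expanding the last
factor in a topological basis gives $\Delta(y)\in\St(m)\hot\hY$. Applying
$\id\otimes\varepsilon$ to $F(y)=0$ gives $ym=\varepsilon(y)m$.
Conversely, $F$ vanishes on any right coideal that acts on $m$ through
$\varepsilon$.
\end{proof}

\section{Classification of coideal subalgebras with reductive primitive
part}\label{sec:reductive}

In this section no involution is given. We obtain one from coisotropy.

\subsection{A dichotomy for reductive subalgebras}

The following lemma is close in spirit to the results of \cite{ORT14} on
normal homogeneous spaces. The ideal in Step~2 is also used in
\cite[Lem.~4.1]{Lu26}.

\begin{lemma}\label{lem:dichotomy}
Let $\fk\ne\g$ be reductive in $\g$, and put $\fp=\fk^\perp$. Then either
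$[\fp,\fp]=\g$, or $\fk$ is the fixed-point subalgebra of an involution.
\end{lemma}

\begin{proof}
Assume first that $\fk$ is algebraic. Then it is stable under conjugation
with respect to some compact real form $\mathfrak u$ of $\g$. The form is
nondegenerate on every conjugation-stable subspace, so
$\g=\fk\oplus\fp$. Consider the conjugation-stable $\fk$-submodule
\[
 N=[\fp,\fp]^\perp=\{x\in\g:[x,\fp]\subset\fk\}.
\]

\emph{Step 1: $N\subset\fp$.}
The space $\fp+[\fp,\fp]$ is stable under $\ad\fk$ and $\ad\fp$, so it is
$\g$. Thus $\fp$ has zero centralizer. Choose an orthonormal basis
$\{y_r\}$ of $\fp$ in $\sqrt{-1}\,\mathfrak u$, and put
$L=\sum_r(\ad y_r)^2$. The operators $\ad y_r$ are Hermitian and have no
common kernel, so $L$ is invertible. Also $L=c_\g-C_\fk$ on $\g$, so $L$
preserves every $\fk$-submodule. Therefore
\[
 N=L(N)\subset[\fp,[\fp,N]]\subset[\fp,\fk]\subset\fp .
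\]

\emph{Step 2: $N=0$ or $N=\fp$.}
Let $N'$ be the orthogonal complement of $N$ in $\fp$. The space $[N,N']$
lies in $\fk$, and $([N,N'],\fk)=(N,[N',\fk])=0$. Hence $[N,N']=0$. Since
$[N,N]\subset\fk$, the space $N+[N,N]$ is stable under $\fk$, $N$ and
$N'$. It is thus an ideal, and its intersection with $\fp$ is $N$. If
$N=0$, then $[\fp,\fp]=\g$. Otherwise $N=\fp$, so
$[\fp,\fp]\subset\fk$ and $\fk$ is symmetric.

\emph{Step 3: the general case.}
Write $\fk=\fz\oplus[\fk,\fk]$, where the center $\fz$ consists of
semisimple elements. The algebraic hull of $\fk$ is
$\tilde\fk=\tilde\fz\oplus[\fk,\fk]$, where $\tilde\fz$ is the Lie
algebra of a torus. If $\tilde\fk\ne\fk$, then
$0\ne\fz\subsetneq\tilde\fz$, so $\dim\tilde\fz\geqslant2$. Then
$\tilde\fk\ne\g$, and $\tilde\fk$ is not symmetric by (L2). Hence
$[\fp,\fp]\supset[\tilde\fk^\perp,\tilde\fk^\perp]=\g$.
\end{proof}

\subsection{The possible classical limits}

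\begin{proposition}\label{prop:classical}
Let $\fl=\bigoplus_j\fl_ju^j$ be a graded coisotropic subalgebra with
$\fk=\fl_0$ reductive in $\g$. Then $\fl$ is $\fk$, $\g[u]$, $\Ltw$ for
an involution $\omega$ (possibly the identity), or $\fk\oplus u\fp^\pm$
for a Hermitian pair.
\end{proposition}

\begin{proof}
Put $M_j=\fl_j^\perp$. By \eqref{eq:delta}, coisotropy means
\begin{equation}\label{eq:M}
 [M_i,M_j]\subset M_{i+j+1}\qquad(i,j\geqslant0).
\end{equation}

Let $\fk=\g$. Each $\fl_j$ is then $0$ or $\g$. If $\fl_1=\g$, then
$\fl=\g[u]$. Otherwise $M_1=\g$, and $\fl_j=0$ implies $\fl_{j+2}=0$. So
$\fl$ is $\g$ or $\g[u^2]$, according as $\fl_2$ is $0$ or $\g$.

Let $\fk\ne\g$ and $\fp=M_0$. In both cases of Lemma~\ref{lem:dichotomy}
we have $[\fp,\g]=\g$, so $M_j=\g$ implies $M_{j+1}=\g$. If $\fk$ is not
symmetric, then $M_1\supset[\fp,\fp]=\g$ and $\fl=\fk$. If
$\fk=\g^\omega$, then by \eqref{eq:M} and (L2), $M_j$ contains $\fp$ for
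even $j$ and $\fk$ for odd $j$. Thus $\fl\subset\Ltw$, and $\fl_1$ is a
$\fk$-submodule of $\fp$. If $\fl_1=0$, then $\fl=\fk$. If $\fl_1=\fp$,
then $\fl=\Ltw$. If $\fl_1=\fp^\pm$, then $M_1=\fk+\fp^\pm$ and
$M_2\supset[\fp,\fk]+[\fp^+,\fp^-]=\g$, so $\fl=\fk\oplus u\fp^\pm$.
\end{proof}

\subsection{Embedded realizations}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $F_n$ be the filtration of $\rY$ whose Rees algebra is $\Yh$. For a
right coideal subalgebra $B\subset\rY$, the algebra
$B_\hbar=\bigoplus_n\hbar^n(B\cap F_n)$ is a graded saturated right
coideal subalgebra of $\Yh$ which specializes to $B$. By
Lemma~\ref{lem:limit}, its reduction is $\rU(\fl)$ with $\fl$ graded and
coisotropic, and $\fl_0=B\cap\g$. Proposition~\ref{prop:classical}
applies. The cases $\fl=\fk$ and $\fl=\g[u]$ give (i). The case
$\fl=\Ltw$ gives (ii) and (iii) by (L1).

Let $\fl=\fk\oplus u\fp^+$; the other sign is the same. For $y\in\fp^+$,
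a degree-one lift of $yu$ in $B_\hbar$ has the form
$b_{0,0}(y)+\hbar T$ with $T\in\rU(\g)$. Its image under $\nabla$ is
divisible by $\hbar$ in $B_\hbar\otimes\Yh$ and has degree one, so it
lies in $\hbar\,\rU(\fk)\otimes\rU(\g)$. By (L4) and (L3),
$T\in\rU(\fk)+\fp$. Hence $b_{0,0}(y)+\hbar z(y)\in B_\hbar$ for some
$z(y)\in\fp$, which is unique because $B_\hbar\cap\hbar\fp=0$. By
uniqueness, $z:\fp^+\to\fp$ is a $\fk$-module map, so it is
multiplication by a scalar $a$. Lifts of $\fk$ and $u\fp^+$ generate
$B_\hbar$. Thus $B=\mathbf H_a^+$, and $a$ is determined by $B$.

Conversely, $\mathbf H^+_a$ is a right coideal subalgebra by (L4). It
lies in $\B_{a,0}$, so it has $\fl_0=\fk$. The eigenvalues of $\ad Z$ on
it are nonnegative, and $\fl_1\supset\fp^+$. So $\fl=\fk\oplus u\fp^+$ by
Proposition~\ref{prop:classical}.
\end{proof}

\begin{corollary}\label{cor:max}
For $\omega\ne\id$, the $\B_{a,K}$ are exactly the maximal elements among
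the right coideal subalgebras $B\subset\rY$ with $B\cap\g=\fk$. The
algebras $\B^\ev_a$, and the algebras $\B_{a,0}$ for non-Hermitian pairs,
are maximal among all proper right coideal subalgebras.
\end{corollary}

\begin{proof}
We have $\mathbf H_a^\pm\subset\B_{a,0}$, and nested subalgebras with the
same classical limit are equal. So the claims about $\B_{a,K}$ and
$\B^\ev_a$ follow from Theorem~\ref{thm:A}. For a non-Hermitian pair,
$\fp$ is simple. A coideal subalgebra strictly containing $\B_{a,0}$
therefore contains $\g$, hence $\J(\fp)$, and equals $\rY$.
\end{proof}

\begin{remark}
Reductivity cannot be omitted. For $\g=\mathfrak{sl}_2$ and $\fk=\C h$,
the elements $h,e,b_{0,0}(e)$ generate a right coideal subalgebra which
meets $\g$ in a Borel subalgebra and is not contained in $\rU(\g)$. We do
not classify coideal subalgebras of this kind.
\end{remark}

\section{Formal quantizations and group-like elements}\label{sec:formal}

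In this section $\omega$ is any involution. Put $\fl=\Ltw$ and
$\fm=\fp[u^2]\oplus u\fk[u^2]$. These are the two eigenspaces of
$(\check\omega\xi)(u)=\omega(\xi(-u))$. Subscripts, as in
$\delta_{\fl\fm}$, denote components with respect to
$\g[u]=\fl\oplus\fm$. Put $\Lambda=\C\oplus\fz$. For
$\lambda=(a,K)\in\Lambda\hh$, set
\[
 (e,\fv,b_\lambda,\hB_\lambda)=
 \begin{cases}
 (1,\fp,b_{a,K},\hB_{a,K}),&\omega\ne\id,\\
 (2,\g,\cG_a,\hB^\ev_a),&\omega=\id.
 \end{cases}
\]
Then $\fk$ and $u^e\fv$ generate $\fl$, and $\varepsilon$ vanishes on
$b_\lambda(\fv)$.

\begin{lemma}\label{lem:family}
Each $\hB_\lambda$ is a formal quantization of $\fl$, isomorphic to
$\hB_0$ as an algebra.
\end{lemma}

\begin{proof}
For $\lambda=0$ use (L1). Applying $\sigma_a$, we may assume $a=0$ and
$\omega\ne\id$. The assignment in (L5) sends each relation of $\B_{0,0}$
to a polynomial in $K$ that vanishes on $\fz$. It therefore defines
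$\chi^K:\hB_0\to R$ for every $K\in\fz\hh$. The algebra map
$\varrho=(\chi^K\otimes\id)\Delta$ satisfies
$\Delta\varrho=(\varrho\otimes\id)\Delta$. By (L4) it sends $x\in\fk$ to
$x+(K,x)$ and $b_{0,0}(y)$ to $b_{0,K}(y)$. Its reduction is an
automorphism of $\rU(\fl)$. So $\varrho$ is injective, and its image is a
formal quantization equal to $\hB_{0,K}$.
\end{proof}

\subsection{The quotient coalgebra}

Let $B$ be a formal quantization of $\fl$. Let $\cC=\cC_B$ be the
quotient of $\hY$ by the closure of $\hY B^+$, and let $\one$ be the
class of $1$. Since $\Delta(B^+)\subset B^+\hot\hY+1\otimes B^+$, it is a
left $\hY$-module coalgebra. Choose a lift to $\hY$ of the symmetrization
map on $\rS(\fm)$. By the PBW theorem, multiplication is an isomorphism
\begin{equation}\label{eq:free}
 \rS(\fm)\hh\hot B\xrightarrow{\ \sim\ }\hY .
\end{equation}
Hence $\cC$ is topologically free. Its reduction is the coalgebra
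$\rS(\fm)$ with the adjoint action of $\fl$. An element $c\in\cC$ is
\emph{group-like} if $\Delta(c)=c\otimes c$ and $\varepsilon(c)=1$. This
forces $c\equiv\one\bmod\hbar$. We write $\cC_\lambda$ for $\cC_B$ when
$B=\hB_\lambda$.

The map $\partial=\hbar^{-1}(\Delta-\Delta^{\mathrm{op}})$ is defined on
$\cC$, and its reduction restricts to $\delta_{\fm\fm}$ on $\fm$.

\begin{lemma}\label{lem:inv}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $k\geqslant1$, the only $\fl$-invariant in
$\g^{\otimes k}\otimes\C(u_1,\dots,u_k)$ is zero.
\item Let $A$ be a formal quantization of $\fl$, and let $M$ be $\cC$ or
$\cC\hot\cC$. If $m\in M$ has counit zero and $A^+m\subset\hbar^nM$, then
$m\in\hbar^nM$.
\item The kernel of $\delta_{\fm\fm}$ on $\fm$ is $u^{e-1}\fv$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Evaluation at $k$ points with distinct nonzero squares maps $\fl$
onto $\g^{\oplus k}$, which has no nonzero invariants in
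$\g^{\otimes k}$.

(b) Otherwise the leading coefficient of $m$ is a nonzero $\fl$-invariant
of counit zero in $\rS(\fm)$ or $\rS(\fm)^{\otimes2}$, contrary to (a).

(c) Write $\fm=\bigoplus\fm_ru^r$. The kernel is graded and contains the
lowest piece $u^{e-1}\fv$. For $r\geqslant e$ we have
$[\fv,\fm_{r-e}]=\fm_r$. So by \eqref{eq:delta}, the coefficient of
$u_1^{e-1}u_2^{r-e}$ in $\delta_{\fm\fm}(xu^r)$ is nonzero when
$0\ne x\in\fm_r$.
\end{proof}

\begin{lemma}\label{lem:grouplike}
We have $\St(\one)=B$. For every group-like $c\in\cC_B$, the algebra
$\St(c)$ is a formal quantization of $\fl$, and $\St(c)=gBg^{-1}$ for
some $g\in1+\hbar\hY$.
\end{lemma}

\begin{proof}
For group-like $c,c'$ put
$T(c,c')=\{y:y_{(1)}c\otimes y_{(2)}=c'\otimes y\}$. Let $q:\hY\to B$
correspond to $\varepsilon\otimes\id$ under \eqref{eq:free}, and define
\[
 \Phi:\hY\to\cC\hot B,\qquad \Phi(y)=y_{(1)}c\otimes q(y_{(2)}).
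\]
Its reduction is inverse to the reduction of \eqref{eq:free}, so $\Phi$
is bijective. Moreover
$(\Delta\otimes\id)\Phi(y)=y_{(1)}c\otimes\Phi(y_{(2)})$. Hence
$y\in T(c,c')$ if and only if
$(\Delta\otimes\id)\Phi(y)=c'\otimes\Phi(y)$. Applying $\varepsilon$ to
the middle factor shows that this is equivalent to
$\Phi(y)\in c'\otimes B$. Thus $T(c,c')$ is closed and saturated, with
reduction $\rU(\fl)$.

Taking $c'=c$ shows that $\St(c)$ is a formal quantization. The inclusion
$B\subset\St(\one)$ is then an equality. Choose $g\in T(\one,c)$ with
$\bar g=1$. Both $gB$ and $\St(c)g$ lie in $T(\one,c)$ and have the same
reduction as it, so they are equal.
\end{proof}

We will also use the following observation. If $A$ is a formal
quantization and $c\in\cC_B$ is group-like with $A^+c=0$, then
\begin{equation}\label{eq:transport}
 \cC_A\longrightarrow\cC_B,\qquad y\one\longmapsto yc,
\end{equation}
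is an isomorphism of module coalgebras, since its reduction is the
identity.

\subsection{Infinitesimal deformations}

For $\mu=(a,K)\in\Lambda$ define the cocycle
\[
 D^\mu=a\tfrac{d}{du}+\ad(Ku^{-1}):\fl\longrightarrow\fm .
\]
It vanishes on $\fk$, lowers the degree in $u$ by one, and is nonzero if
$\mu\ne0$. For $n\geqslant1$ and $\lambda,\mu\in\Lambda\hh$, the formulas
for the generators give
\begin{equation}\label{eq:variation}
 \overline{\hbar^{-n}\bigl(b_{\lambda+\hbar^{n-1}\mu}(y)-b_\lambda(y)\bigr)}
 =D^{\bar\mu}(yu^e)\qquad(y\in\fv).
\end{equation}

\begin{lemma}\label{lem:cocycle}
Let $D:\fl\to\fm$ be a $1$-cocycle. Suppose that for some
$\rho\in\fm\otimes\fm$,
\begin{equation}\label{eq:cocon}
 \delta_{\fm\fm}(D\xi)-(D\otimes\id)\delta_{\fl\fm}(\xi)
 -(\id\otimes D)\delta_{\fm\fl}(\xi)=\xi\cdot\rho\qquad(\xi\in\fl).
\end{equation}
Then $D$ is the sum of a coboundary and some $D^\mu$.
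\end{lemma}

\begin{proof}
\emph{Step 1: all cocycles.}
We claim that
\begin{equation}\label{eq:Dform}
 D=f\tfrac d{du}+\ad X,\qquad f\in\C[u^2],\quad X\in\fm\oplus\fz u^{-1}.
\end{equation}
The $\fk$-module $\fm$ is semisimple. After subtracting a coboundary, we
may therefore assume $D([\fk,\fk])=0$ and $D(\fz)\subset\fm^\fk$. In the
Hermitian case $D(Z)=\phi(u)Z$ for a polynomial $\phi$. For $y\in\fp^+$,
the cocycle identity for $[Z,yu]=yu$ reads $(1-\ad Z)D(yu)=u\phi(u)y$.
The left side has no component in $\fp^+[u]$, so $\phi=0$.

Thus $D(\fk)=0$ in all cases, and $D$ is $\fk$-equivariant. By (L2), or
by Schur's lemma if $\omega=\id$, we have $D(yu^e)=f_1y+f_2[Z,y]$ for
$y\in\fv$, with $f_1,f_2\in u^{e-1}\C[u^2]$. The second term occurs only
for Hermitian pairs. Put $f=f_1/(eu^{e-1})$ and $X=f_2Zu^{-1}$. The two
sides of \eqref{eq:Dform} are cocycles that agree on generators of $\fl$,
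which proves the claim.

\emph{Step 2: $f$ is constant.}
Formula \eqref{eq:Dform} extends $D$ to a derivation of $\g\otimes\C(u)$
which anticommutes with $\check\omega$. Let $D_i$ and $\check\omega_i$
act in the $i$th tensor factor and variable, and put
\[
 Q=(D_1+D_2)\frac\Omega{u_1-u_2}
 =-\frac{f(u_1)-f(u_2)}{(u_1-u_2)^2}\,\Omega
 +\Bigl[\frac{X(u_1)-X(u_2)}{u_1-u_2}\otimes1,\Omega\Bigr].
\]
By \eqref{eq:delta} and the Leibniz rule,
$\delta(D\xi)-(D_1+D_2)\delta(\xi)=-\xi\cdot Q$. Apply the
$\fl$-equivariant projection
$\Pi=\frac14(1-\check\omega_1)(1-\check\omega_2)$. The left side becomes
that of \eqref{eq:cocon}. Hence $\Pi Q=-\rho$ by Lemma~\ref{lem:inv}(a),
and $\Pi Q$ is a polynomial.

Since $Q$ is fixed by $\check\omega_1\check\omega_2$, we have
$2\Pi Q=Q-\check\omega_1Q$. At a generic point of the line $u_1=u_2$, the
function $\check\omega_1Q$ is regular, while $Q$ has residue
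$-f'(u_2)\Omega$. Therefore $f'=0$.
\end{proof}

Let $A$ and $B$ be formal quantizations of $\fl$, and let $n\geqslant1$.
Call $c\in\one+\hbar\cC_B$ \emph{$A$-invariant to order $n$} if
$\varepsilon(c)=1$ and $A^+c\subset\hbar^n\cC_B$. For such $c$ and
$\xi\in\fl$, put
\[
 D_c(\xi)=\overline{\hbar^{-n}bc}\in\rS(\fm),\qquad
 b\in A^+,\quad\bar b=\xi .
\]
Two choices of $b$ differ by an element of $\hbar A^+$, so $D_c$ is well
defined. It is a $1$-cocycle whose values have counit zero. If
$\varepsilon(f)=0$, then $c-\hbar^nf$ is again $A$-invariant to order
$n$, and its cocycle is $\xi\mapsto D_c(\xi)-\xi\cdot\bar f$.

\begin{lemma}\label{lem:step}
In this situation $\Delta(c)\equiv c\otimes c\bmod\hbar^n$. Moreover,
$D_{c-\hbar^nf}=D^\mu$ for some $\mu\in\Lambda$ and some $f$ of counit
zero.
\end{lemma}

\begin{proof}
Put $E=\Delta(c)-c\otimes c$ and $D=D_c$. Both $\Delta(c)$ and
$c\otimes c$ are killed by $A^+$ modulo $\hbar^n$. So $E=\hbar^nE'$ by
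Lemma~\ref{lem:inv}(b). Let $b\in A^+$ lift $\xi$, write $bc=\hbar^nz$,
and take $r$ from \eqref{eq:r}. Then $r(c\otimes c)=\hbar^nt$ for some
$t$, and
\begin{equation}\label{eq:master}
 \Delta(b)E'=\Delta(z)-z\otimes c-c\otimes z-\hbar t .
\end{equation}

\emph{Step 1: reduction to values in $\fm$.}
Modulo $\hbar$, \eqref{eq:master} reads
$\xi\cdot\overline{E'}=\nabla(D\xi)$. Multiplication in $\rS(\fm)$ is
$\fl$-equivariant, and its composite with $\nabla$ acts on $\rS^k(\fm)$
by $2^k-2$. So the component of $D$ in $\rS^{\geqslant2}(\fm)$ is a
coboundary. After modifying $c$, we may assume $D(\fl)\subset\fm$. For
this new $c$ the element $\overline{E'}$ is $\fl$-invariant, so
$E'=\hbar E''$.

\emph{Step 2: the next order.}
Antisymmetrize \eqref{eq:master}, divide by $\hbar$ and reduce. This
gives
\begin{equation}\label{eq:next}
 \xi\cdot\bigl(\overline{E''}-\overline{E''}^{\,21}\bigr)
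 =\delta_{\fm\fm}(D\xi)-\bar t+\bar t^{\,21}.
\end{equation}
Let $\pr:\rU(\g[u])\to\rS(\fm)$ be the quotient map. The tensor $\bar t$
is obtained from $(\id\otimes\pr)\bar r$ by applying
$\bar b'\mapsto\overline{\hbar^{-n}b'c}$, $b'\in A^+$, to the first
factor. The second factors of $\bar r^{21}$ lie in $\rU(\fl)^+$, so they
are killed by $\pr$. Hence
\[
 (\id\otimes\pr)\bar r=(\id\otimes\pr)\delta(\xi)=\delta_{\fl\fm}(\xi),
 \qquad \bar t=(D\otimes\id)\delta_{\fl\fm}(\xi).
\]
The component of \eqref{eq:next} in $\fm\otimes\fm$ is therefore of the
form \eqref{eq:cocon}. By Lemma~\ref{lem:cocycle}, a second modification
of $c$ makes $D$ equal to some $D^\mu$.
\end{proof}

\subsection{Classification by group-like elements}

\begin{theorem}\label{thm:grouplike}
For every involution, $(\lambda,c)\mapsto\St(c)$ is a bijection from the
pairs with $\lambda\in\Lambda\hh$ and $c\in\cC_\lambda$ group-like onto
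the formal quantizations of $\fl$.
\end{theorem}

\begin{proof}
The map is well defined by Lemmas~\ref{lem:family}
and~\ref{lem:grouplike}.

\emph{Step 1: surjectivity.}
Let $B$ be a formal quantization. The element $\one\in\cC_B$ is
$\hB_0$-invariant to order one. Suppose that $c\in\cC_B$ is
$\hB_\lambda$-invariant to order $n$, and take $f$ and $\mu$ from
Lemma~\ref{lem:step}. Put $c'=c-\hbar^nf$ and
$\lambda'=\lambda-\hbar^{n-1}\mu$. By \eqref{eq:variation} and
$D^\mu(\fk)=0$, the generators $\fk$ and $b_{\lambda'}(\fv)$ map $c'$
into $\hbar^{n+1}\cC_B$. So $c'$ is $\hB_{\lambda'}$-invariant to order
$n+1$.

In the limit we obtain $\lambda$ and $c$ with $\hB_\lambda^+c=0$. By
Lemma~\ref{lem:step}, $c$ is group-like. Now \eqref{eq:transport} gives
$\cC_\lambda\cong\cC_B$. The preimage of $\one$ is a group-like element
with stabilizer $B$.

\emph{Step 2: injectivity.}
Let $(\lambda,c)$ and $(\lambda',c')$ have the same stabilizer $B$. Then
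$\cC_\lambda\cong\cC_B\cong\cC_{\lambda'}$ by \eqref{eq:transport}. So
$\cC_\lambda$ contains a group-like element $c''$ killed by
$\hB_{\lambda'}^+$. Suppose $\lambda'=\lambda+\hbar^{n-1}\mu$ with
$\bar\mu\ne0$. By \eqref{eq:variation}, $\one\in\cC_\lambda$ is
$\hB_{\lambda'}$-invariant to order $n$, with cocycle $D^{\bar\mu}$. By
Lemma~\ref{lem:inv}(b), $\one-c''=\hbar^nf$ for some $f$, and so
$D^{\bar\mu}(\xi)=\xi\cdot\bar f$. The left side lowers the degree in $u$
and the right side does not. This is a contradiction, so
$\lambda=\lambda'$. Finally $B^+(c-c')=0$, and Lemma~\ref{lem:inv}(b)
gives $c=c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $p\in\hbar\fp\hh$, the element $\exp(p)\one\in\cC_\lambda$ is
group-like, with stabilizer $\exp(p)\hB_\lambda\exp(-p)$. Changing $p$ by
$\hbar^np'$ changes this element by $\hbar^np'\one$ modulo $\hbar^{n+1}$.
In particular, it determines $p$.

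Let $c$ and $c'$ be group-like with $c-c'=\hbar^nf$. Then
$\Delta(f)=f\otimes c+c'\otimes f$ and $\partial f=0$. So
$\bar f\in\fm$, and $\bar f\in\fp$ by Lemma~\ref{lem:inv}(c). By
successive approximation, every group-like element has the form
$\exp(p)\one$. Now apply Theorem~\ref{thm:grouplike} and
Lemma~\ref{lem:family}.
\end{proof}

\section{The identity involution}\label{sec:identity}

From now on $\fl=\g[u^2]$, $\fm=u\g[u^2]$ and $\cC=\cC_0$. The kernel in
Lemma~\ref{lem:inv}(c) is $u\g$. Its nonzero elements have no primitive
lifts in $\hY$, and an obstruction appears at third order. In this
section the letters $\fk,\fp,Z$ refer to an auxiliary Hermitian pair.

\subsection{Drinfeld's module}

The following module comes from \cite[Thm.~8]{Dri85}. We include a check
in our conventions.

\begin{lemma}\label{lem:V}
Let $\g$ act on $V=Rw\oplus\underline\g\hh$ trivially on $w$ and by the
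adjoint action on the copy $\underline\g$. For a suitable $d\in\C$, the
formulas
\[
 \J(x)w=\underline x,\qquad
 \J(x)\underline y=d\hbar^2(x,y)w-\tfrac18c_\g\hbar\,\underline{[x,y]}
\]
make $V$ a $\hY$-module. Moreover $\cG_a(x)w=2a\hbar\,\underline x$.
\end{lemma}

\begin{proof}
The last term in the action comes from a twist by $\sigma_{-c_\g/8}$, so
we omit it when checking \eqref{eq:rel}. For $\mathfrak{sl}_2$ take
$d=0$; then both sides act by zero. Otherwise, both sides kill $w$ and
the root vectors. On $\underline\fh$ the left side acts by
$d\hbar^2\,h\wedge h'$, where $(h\wedge h')(y)=(h',y)h-(h,y)h'$. Each
$\nu(h)$ acts on $\underline\fh$ by a symmetric operator. So the right
side, divided by $\hbar^2$, defines a linear map
$\bigwedge^2\fh\to\mathfrak{so}(\fh)=\bigwedge^2\fh$. This map commutes
with the Weyl group, because \eqref{eq:rel} holds in $\Yh$ and $\J$ is
equivariant. By Steinberg's theorem $\bigwedge^2\fh$ is irreducible, so
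the map is a scalar. We take $d$ to be this scalar.

In $\cG(x)w$, the sum of commutators contributes
$-\frac14c_\g\hbar\,\underline x$ and the Casimir term contributes
$\frac14c_\g\hbar\,\underline x$. Hence $\cG(x)w=0$, which gives the last
formula.
\end{proof}

\begin{lemma}\label{lem:notdense}
If $\overline{\St(w_x)}$ contains $\g[u^2]$, then $\St(w_x)$ is a formal
quantization of $\g[u^2]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:limit} the reduction is $\rU(\fl')$ with $\fl'$
coisotropic. As a $\g[u^2]$-submodule containing $\g[u^2]$, it has the
form $\fl'=\g[u^2]\oplus f\g[u^2]$ with $f$ an odd polynomial, possibly
zero. Since $\fl'$ kills $\bar w$, we have $\deg f\ne1$. Suppose
$\deg f\geqslant3$. The part of $(f(u_1)-f(u_2))/(u_1-u_2)$ that is odd
in both variables is nonzero, and has degree less than $\deg f$ in each.
So $\delta(fy)$ is nonzero in $(\g[u]/\fl')^{\otimes2}$ for $y\ne0$, a
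contradiction. Thus $f=0$.
\end{proof}

\subsection{Coordinates on group-like elements}

The coalgebra $\cC$ is the completion of $\sC=\Yh/\Yh(\B_0^\ev)^+$. By
complete reducibility, $\sC\cong\rS(\fm)[\hbar]$ as a graded
$\C[\hbar]$-module with $\g$-action. Here $\deg u=\deg\hbar=1$, and each
component $\sC_n$ is finite-dimensional. By Lemma~\ref{lem:V} there is a
module map
\[
 \varphi:\cC\to V,\qquad \varphi(\one)=w,\qquad
 \varphi(c)=\tau(c)w+\underline{\pi(c)} .
\]
The maps $\tau:\sC\to\C[\hbar]$ and $\pi:\sC\to\g[\hbar]$ are
$\g$-equivariant, of degrees $0$ and $-1$. The reduction of $\pi$ is the
projection of $\rS(\fm)$ onto $u\g\cong\g$. The \emph{coordinate} of a
group-like element $c$ is $x=\pi(c)/\tau(c)\in\hbar\g\hh$, so that
$\varphi(c)=\tau(c)w_x$.

\begin{lemma}\label{lem:series}
There are $\g$-equivariant homogeneous polynomial maps $c_n:\g\to\sC_n$
of degree $n$, with $c_0=\one$, such that $c(x)=\sum_nc_n(x)$ has the
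following properties for $x\in\hbar\g\hh$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varepsilon(c(x))=1$ and $\varphi(c(x))=\tau(c(x))w_x$.
\item A group-like element with coordinate $x$ equals $c(x)$.
\item $\St(w_x)$ is a formal quantization of $\g[u^2]$ if and only if
$c(x)$ is group-like. In that case $\St(w_x)=\St(c(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sC'=\ker\varepsilon\cap\ker\pi$, so that
$\sC=\C[\hbar]\one\oplus\C[\hbar]\J(\g)\one\oplus\sC'$. The elements
$\J(y)\one$ are primitive, because $\g\one=0$. By
Lemma~\ref{lem:inv}(c), the map
\[
 (\nabla,\partial):\sC'\longrightarrow(\sC\otimes\sC)\oplus(\sC\otimes\sC)
\]
is injective modulo $\hbar$. Choose a homogeneous equivariant left
inverse of its reduction, and lift it equivariantly. The composite is an
automorphism of $\sC'$, so $(\nabla,\partial)$ itself has a homogeneous
equivariant left inverse. Let $\kappa:\sC\otimes\sC\to\sC'$ be its
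restriction to the first summand. It has degree zero, and
$c'=\kappa(\nabla c')$ for every $c'$ in the completion of $\sC'$ with
$\partial c'=0$.

Let $c$ be group-like with coordinate $x$. Taking
$c'=c-\one-\tau(c)\J(x)\one$, we obtain
\[
 c=\one+\tau(c)\J(x)\one+\kappa\bigl((c-\one)\otimes(c-\one)\bigr).
\]
For any $x\in\hbar\g\hh$, the right side is a contraction of
$\one+\hbar\cC$. Its unique fixed point is $\sum_nc_n(x)$, where
\[
 c_n(x)=\tau(c_{n-1}(x))\J(x)\one
 +\sum_{0<i<n}\kappa\bigl(c_i(x)\otimes c_{n-i}(x)\bigr).
\]
This proves (a) and (b).

If $c(x)$ is group-like, then $\St(c(x))\subset\St(w_x)$ by (a). These
are equal by Lemmas~\ref{lem:grouplike} and~\ref{lem:notdense}.
Conversely, let $\St(w_x)$ be a formal quantization. By
Theorem~\ref{thm:grouplike} it equals $\St(c)$ for a group-like
$c\in\cC_a$. By \eqref{eq:transport}, there is a module map
$\psi:\cC_a\to V$ with $\psi(c)=w_x$. The vector $\psi(\one)$ is
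$\g$-invariant and congruent to $w$, so it is a unit multiple of $w$. It
is killed by $\cG_a(\g)$, so $a=0$ by Lemma~\ref{lem:V}. Thus $\psi$ is a
unit multiple of $\varphi$, and $c$ has coordinate $x$. By (b),
$c=c(x)$.
\end{proof}

\subsection{The cubic equation}

Put $W=\mathfrak{so}(\g)/\ad\g$, and let $P_3(x)\in W$ be the class of
$(\ad x)^3$.

\begin{lemma}\label{lem:obstruction}
There are equivariant homogeneous polynomial maps $P_n:\g\to W$ of
degrees $n\geqslant4$ such that $\sum_{n\geqslant3}P_n(\hbar x)=0$
whenever $c(x)$ is group-like.
\end{lemma}

\begin{proof}
Identify $A\in\mathfrak{so}(\g)$ with the skew tensor
$(A\otimes1)\Omega$. Let $\theta:\sC\to W[\hbar]$ be induced by
$(\pi\otimes\pi)\partial$. Put
$\pi_3=\pi^{\otimes3}(\Delta\otimes\id)\Delta$, and let
$T:\g^{\otimes3}\to W$ be the polarization of $P_3$. The equivariant map
\[
 \eta=3\theta+T\pi_3:\sC\longrightarrow W[\hbar]
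\]
has degree $-3$. So it kills $\sC_n$ for $n<3$, and on $\sC_3$ it factors
through the reduction $\rS^3(u\g)\oplus u^3\g$. We claim that it kills
$\sC_3$ as well.

On $yu^3$, the map $\pi_3$ vanishes, and $\theta$ gives the class of
$\ad y$, which is zero. The space $\rS^3(u\g)$ is spanned by the cubes of
elements $X=xu$. We have $\bar\pi_3(X^3)=6x^{\otimes3}$ and
\[
 \bar\partial(X^3)
 =\sum_{i+j=2}\Delta(X)^i\,[x\otimes1,\Omega]\,\Delta(X)^j
   (\one\otimes\one).
\]
Since $\g\one=0$, only the term $2X\otimes X$ of $\Delta(X)^2$
contributes. Hence
\[
 (\bar\pi\otimes\bar\pi)\bar\partial(X^3)
 =2(\ad x\otimes\ad x)[x\otimes1,\Omega]=-2\bigl((\ad x)^3\otimes1\bigr)\Omega .
\]
Thus $\eta$ takes the value $-6P_3(x)+6P_3(x)=0$, which proves the claim.

If $c=c(x)$ is group-like, then $\theta(c)=0$ and
$\pi_3(c)=\tau(c)^3x^{\otimes3}$. Therefore
\[
 \tau(c(x))^3P_3(x)-\sum_{n\geqslant4}\eta(c_n(x))=0 .
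\]
By degree, $\tau(c_n(x))$ and $\hbar^3\eta(c_n(x))$ are homogeneous
polynomials of degree $n$ in $\hbar x$ with complex coefficients.
Multiplying by $\hbar^3$ proves the lemma.
\end{proof}

The terms $P_n$ with $n\geqslant4$ need not be computed. Their
equivariance is enough.

\begin{lemma}\label{lem:cone}
If $y\in\hbar\g\hh$ and $\sum_{n\geqslant3}P_n(y)=0$, then
$y\in\mathcal X$.
\end{lemma}

\begin{proof}
Let $y\ne0$. It suffices to prove $(\ad y)^3\in F\ad y$ for some field
$F=\C(\!(\hbar^{1/N})\!)$. Indeed, the scalar then lies in
$\C(\!(\hbar)\!)$ and has valuation at least $2\val(y)$. This assertion
and the equation for $y$ are both preserved by $G(F)$, where $G$ is the
adjoint group. For suitable $N$ we may thus assume that the Jordan
decomposition $y=y_s+y_n$ has $y_s\in\fh\otimes F$. The values of the
roots on $y_s$ are eigenvalues of the original operator $\ad y$, so
$\val(y_s)>0$.

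\emph{Step 1: the case $y_s=0$.}
By the Jacobson--Morozov theorem, $[h,y]=2y$ for some
$h\in\g\otimes F$. Then $P_k(y)$ has $h$-weight $2k$, so each $P_k(y)$
vanishes. Thus $(\ad y)^3=\ad y'$ with $[h,y']=6y'$. Applying this
operator to $h$ gives $0=-6y'$. Hence $(\ad y)^3=0$.

\emph{Step 2: the leading term when $y_s\ne0$.}
If $y_n\ne0$, an $\mathfrak{sl}_2$-triple in the centralizer of $y_s$
shows that $y$ is conjugate to $y_s+t^2y_n$ for every $t\in F^\times$. So
we may assume $\val(y_n)>\val(y_s)$. The leading coefficient of $y$ is
then a nonzero $s\in\fh$, and $P_3(s)=0$. Thus $(\ad s)^3$ is a
derivation. This means that
\[
 \alpha(s)\,\beta(s)\,(\alpha+\beta)(s)=0
 \quad\text{whenever $\alpha$, $\beta$ and $\alpha+\beta$ are roots}.
\]
Order $\C=\mathbb R^2$ lexicographically, and choose positive roots that
are nonnegative on $s$. Write the highest root as a sum of simple roots
all of whose partial sums are roots. By the displayed identity, exactly
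one summand is nonzero on $s$. Hence $s$ is a multiple of an element $Z$
with $\ad$-eigenvalues $0,\pm1$. Its centralizer $\fk$ defines a
Hermitian pair.

A root vanishing on $y_s$ vanishes on $Z$, so $y\in\fk\otimes F$. We can
therefore write
\[
 y=t(Z+z),\qquad \val(t)>0,\qquad z\in[\fk,\fk]\otimes F,\quad\val(z)>0.
\]

\emph{Step 3: $z=0$.}
The $\fk$-module $\g$ is multiplicity free. Its summands are $\C Z$, the
simple ideals of $\fk$, and $\fp^\pm$. A skew $\fk$-endomorphism thus
vanishes on $\fk$ and acts on $\fp^\pm$ by opposite scalars, so it is a
multiple of $\ad Z$. Hence $W^\fk=0$, and $P_k(Z)=0$ for all $k$. It
follows that $\val P_k(y)\geqslant k\val(t)+\val(z)$.

Suppose $z\ne0$, with leading coefficient $z_0$. The terms of valuation
$3\val(t)+\val(z)$ in the equation give $(\ad Z)^2\ad z_0=\ad z'$ for
some $z'\in\g$. This operator kills $\fk$, so $z'\in\C Z$. On $\fp$ it
equals $\ad z_0$, so $z_0=z'$ by faithfulness. This contradicts
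$0\ne z_0\in[\fk,\fk]$. Hence $y=tZ$ and $(\ad y)^3=t^2\ad y$.
\end{proof}

\subsection{Existence and the classification}

\begin{proposition}\label{prop:exist}
For every $x\in\mathcal X$, the element $c(x)$ is group-like.
\end{proposition}

\begin{proof}
\emph{Step 1: nilpotent elements.}
Let $0\ne x\in\g$ satisfy $(\ad x)^3=0$, and let $h$ be the neutral
element of an $\mathfrak{sl}_2$-triple for $x$. The $h$-weights on $\g$
are at most $2$. As $\fm$ lies in positive degrees, the $h$-weights on
$(\sC\otimes\sC)_n$ are at most $2n$. Put $g_n=\J(x)^n\one/n!$. The
tensor $\Delta(g_n)-\sum_ig_i\otimes g_{n-i}$ has degree $n$, weight $2n$
and zero reduction. It is thus $\hbar$ times an element of degree $n-1$
and weight $2n$, so it vanishes. Hence $\exp(\hbar\J(x))\one$ is
group-like. Its coordinate is $\hbar x$, since $\J(x)\underline x=0$. So
$c(\hbar x)$ is group-like.

\emph{Step 2: Hermitian elements.}
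Let $\fk,\fp,Z$ belong to a Hermitian pair, and write $b=b_{0,0}$. For
$y\in\fp$ the operator $\ad y$ exchanges $\fk$ and $\fp$, so
\[
 (C_\fk\cdot y,y)=\tr_\fk(\ad y)^2=\tfrac12\tr_\g(\ad y)^2
 =\tfrac12c_\g(y,y).
\]
Thus $C_\fk$ acts on $\fp$ by $c_\g/2$. Lemma~\ref{lem:V} now gives
\[
 b(y)w=\underline y,\qquad
 b(y)\underline Z=\bigl(-\tfrac18c_\g+\tfrac18c_\g\bigr)\hbar\,
 \underline{[y,Z]}=0 .
\]
Put $\beta(y)=y+\hbar\,b([Z,y])$. Then $\fk$ and $\beta(\fp)$ kill
$w_{\hbar Z}$. By (L4), they span a right coideal together with $1$. So
they lie in $S=\St(w_{\hbar Z})$, and $\rU(\g)\subset\overline S$.

Choose $y\in\fp^+$ and $y'\in\fp^-$ with $[y,y']\ne0$. The terms
$\J([y,y'])$ cancel in $[b(y),y']-[y,b(y')]$, so this element equals
$\hbar q$ with $q\in\rU(\g)$. Hence
\[
 [\beta(y),\beta(y')]-[y,y']=\hbar^2\bigl(q-[b(y),b(y')]\bigr)\in S .
\]
By saturation $[y,y']u^2\in\overline S$, and so
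$\g[u^2]\subset\overline S$. By Lemmas~\ref{lem:notdense}
and~\ref{lem:series}(c), $c(\hbar Z)$ is group-like.

\emph{Step 3: formal points.}
Let $X\subset\g$ be the cone defined by the polynomial equations
$(\ad x)^3\wedge\ad x=0$. An element of $X$ either satisfies
$(\ad x)^3=0$ or is a multiple of some $Z$ as in Step~2. So $c(\hbar x)$
is group-like for all $x\in X$. Put
\[
 E_n(x)=\Delta(c_n(x))-\sum_ic_i(x)\otimes c_{n-i}(x)\in(\sC\otimes\sC)_n.
\]
For $x\in X$ we have $\sum_n\hbar^nE_n(x)=0$. The summands have distinct
degrees $2n$, so every $E_n$ vanishes on $X$. By the Nullstellensatz, a
power of each coordinate of $E_n$ lies in the ideal generated by the
equations of $X$. Every $x\in\mathcal X$ satisfies these equations over
the domain $R$. Hence $E_n(x)=0$ for all $n$, and $c(x)$ is group-like.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $x\in\hbar\g\hh$, the conditions $x\in\mathcal X$ and
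$\hbar x\in\mathcal X$ are both equivalent to
$(\ad x)^3\wedge\ad x=0$. By Lemmas~\ref{lem:series},
\ref{lem:obstruction} and~\ref{lem:cone} and
Proposition~\ref{prop:exist}, the map $x\mapsto c(x)$ is therefore a
bijection from $\mathcal X$ onto the group-like elements of $\cC_0$. With
Lemma~\ref{lem:series}(c), this proves (i).

The automorphism $\sigma_a$ induces a coalgebra isomorphism
$\cC_0\to\cC_a$, and $\St(\sigma_ac)=\sigma_a(\St(c))$. So the bijection
in (ii) follows from Theorem~\ref{thm:grouplike}. The algebra
isomorphisms come from Lemmas~\ref{lem:family} and~\ref{lem:grouplike}.

A primitive element of $\hY$ reduces to an element of $\g[u]$ killed by
$\delta$, hence to an element of $\g$. Subtracting it and dividing by
$\hbar$ repeatedly, we see that the primitive elements of $\hY$ form
$\g\hh$. They are fixed by $\sigma_a$, and such an element $y$ lies in
$\St(w_x)$ exactly when $[y,x]=0$. For $x=0$ we have $c(0)=\one$, which
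gives $\hB^\ev_a$. For $x\ne0$ the quantization does not contain all
primitive elements of $\hY$, whereas each $\hB^\ev_{a'}$ does. This
proves (iii).
\end{proof}

\end{document}
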